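# On the location of singularities for the axisymmetric fractional Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study axisymmetric solutions, with swirl, of the hypodissipative Navier–Stokes equations
$$\partial_tu+u\cdot\nabla u+\nabla P+(-\Delta)^su=f,\qquad \operatorname{div}u=0\quad\text{on }\mathbb R^3,$$
and ask where they can become singular. For $s=1$, singularities are confined to the symmetry axis, whereas Euler flows can blow up on a circle around it. The known partial regularity theory does not exclude such a circle for any $s<1$. We prove that for all $s>1/4$ a solution can blow up only if its vorticity blows up in every tube around the axis, and that every bounded component of the singular set meets the axis. For $s>1/2$ the whole singular set lies on the axis, and there are global Leray–Hopf solutions which are spatially smooth away from it. No smallness is assumed.

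## 1 Introduction

The fractional Navier–Stokes equations
$$\partial_tu+u\cdot\nabla u+\nabla P+(-\Delta)^su=f,\qquad \operatorname{div}u=0,\tag{1.1}$$
with $0<s<1$ interpolate between the Euler and the Navier–Stokes equations. They measure how much dissipation a given blow-up mechanism can tolerate. For axisymmetric flows, the two ends of this scale behave differently.

When $s=1$, the theorem of Caffarelli, Kohn and Nirenberg [4] says that the singular set of a suitable weak solution has zero one-dimensional measure. A singular point off the axis would generate a singular circle, so all singularities lie on the axis.

For the Euler equations, singular circles do occur. They were constructed on a solid boundary by Chen and Hou [6], for $C^{1,\alpha}$ data on $\mathbb R^3$ by Elgindi and Pasqualotto [8], and with a smooth force by Alpöge and Buckmaster [1]. Very recently, Shao, Wei and Zhang [19] and Bang, Cheskidov and Hou [2] obtained interior singular circles from smooth data without a force. It is also known that cascade constructions can survive some fractional dissipation if a force of limited regularity is allowed [7].

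In this paper we ask on which side (1.1) falls. Partial regularity does not answer the question. Tang and Yu [21] proved that the singular set has zero $(5-4s)$-dimensional measure when $3/4<s<1$; see [18] for $s=3/4$ and [13] for the box-counting dimension. Since $5-4s>1$, this permits a circle. Below $s=3/4$ the energy no longer controls the terms in the local energy inequality, and we know of no bound on the spatial size of the singular set.

Away from the axis, the equations resemble the planar Boussinesq system with $(-\Delta)^s$ acting on both velocity and temperature. Even for this model, which has no axis, the available global regularity results reach only $2s\ge\sqrt{13}-3\approx0.606$ [20]. Its scaling threshold is $2s=1/2$, and the orders just above that threshold are recorded as open in [15].

**Main results.** We first give an informal account; see Section 3 for the full statements.

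The **first result**, Theorem 3.1, holds for all $s>1/4$. It says that a solution stays smooth inside an axisymmetric region off the axis, provided that its velocity satisfies a weak integrability condition near the boundary of that region. The solution is allowed to blow up elsewhere.

The **main result**, Theorem 3.2, has no such condition. For $s>1/2$, *every singular point lies on the axis*. For $s>1/4$, *blow-up forces the Beale–Kato–Majda integral to diverge in every tube around the axis*, and no bounded component of the singular set avoids the axis. In particular, an isolated singular circle is impossible, even with a smooth force.

There is one **further result**. For $s>1/2$, Theorem 3.3 constructs Leray–Hopf solutions which are spatially smooth off the axis at all positive times.

The proof tests the equations against a solution of the adjoint drift-diffusion equation, as in Kiselev and Nazarov [12] and Evans [9]. We estimate this solution by the entropy, moment and $L^2$ arguments of Nash [17]. Duality is also combined with an entropy bound in the recent preprint [22], on the SQG equation with directional dissipation. Here we use the symmetry to obtain two-dimensional decay for the adjoint solution, and we test both the swirl and the vorticity against it.

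**The exponents $1/4$ and $1/2$.** The following heuristics are not used in the proofs. The angular momentum $\Gamma=ru^\theta$ is bounded, and it produces vorticity at the rate $r^{-3}\partial_z\Gamma^2$. A strain of size $\Lambda$ excites frequencies up to $\lambda=\Lambda^{1/(2s)}$. At that frequency, production and dissipation balance when the vorticity has size $\lambda^{1-2s}$. This is less than $\Lambda$ exactly when $s>1/4$.

Vorticity may also arrive from a singularity on the axis. A thin pair of vortex rings with unit energy and cross-section $h$ has speed $h^{-1}$ and lifetime $h^{2s}$. Its range $h^{2s-1}$ tends to zero with $h$ exactly when $s>1/2$.

### Organization of the paper

**Section 2** contains the definitions and basic estimates, and **Section 3** states the results. **Section 4** proves Theorem 3.1 and is the core of the paper. Theorems 3.2 and 3.3 are deduced in **Sections 5 and 6**. Two auxiliary proofs are deferred to the appendices.

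## 2 Preliminaries

### 2.1 Definitions

**Axisymmetric fields.** We use cylindrical coordinates $(r,\theta,z)$. For an axisymmetric divergence-free field $u$, we write
$$u=b+V,\quad b=u^re_r+u^ze_z,\quad V=u^\theta e_\theta,\quad W=\operatorname{curl}b=\omega e_\theta,\quad \Gamma=ru^\theta .$$
The meridional part $b$ and the azimuthal part $V$ are the even and odd parts of $u$ under reflection in a plane containing the axis. Hence they are divergence-free and as smooth as $u$, and radial Fourier multipliers preserve the decomposition.

**Solutions.** We always assume the following about the data.

- The initial velocity $u_0\in L^2$ is axisymmetric and divergence-free, and $ru_0^\theta\in L^\infty$.
- The force $f$ is axisymmetric and lies in $C([0,\infty);H^k)$ for all $k$, and $rf^\theta$ is bounded on finite time intervals.

**Definition 2.1.** A *classical solution* on $[0,T)$, $T<\infty$, is an axisymmetric solution which lies in $C^1([0,T);H^k(\mathbb R^3))$ for all $k$. A point is *regular* if it has a neighborhood $O$ such that every spatial derivative of $u$ is bounded on $[0,T)\times O$. The remaining points form the closed axisymmetric set $\operatorname{Sing}(u)$.

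A *Leray–Hopf solution* is a distributional solution in $L^\infty_{\rm loc}([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^s)$ which is weakly continuous in $L^2$ and satisfies the energy inequality starting from time zero.

**Conventions.** For an open set $U$, let $U_\sigma=\{x:\operatorname{dist}(x,U^c)>\sigma\}$. We denote by $\varphi_h$ a standard radial mollifier supported in the ball $B_h$. The number $\rho\in(0,1]$ is a lower bound for the distance to the axis, and $\delta\in(0,1]$ is a localization length.

Constants $C,c>0$ may depend on $s,\rho,T,f$, on the order of differentiation, on the bound $M$ in (2.5), and on the parameters $d,\ell,q,N$ below. They never depend on $\delta,\varepsilon,R$ or $T'$. We write
$$X\lesssim Y\quad\text{for}\quad X\le C\delta^{-C}Y .$$

*From now on, $1/4<s<1$.*

### 2.2 A filtered equation

To construct weak solutions, we need our estimates for an approximation of (1.1) as well. We use a variant of the Navier–Stokes-$\alpha$ model [10] in which only the meridional velocity is filtered. For $0\le\varepsilon\le1$, put
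$$J=(1-\varepsilon\Delta)^{-3},\qquad \bar b=Jb,\qquad \bar u=\bar b+V,$$
and consider
$$\partial_tu+(\operatorname{curl}u)\times\bar u+\nabla P+(-\Delta)^su=f,\qquad\operatorname{div}u=0.\tag{2.1}$$
For $\varepsilon=0$ this is (1.1) with a redefined pressure. Positive $\varepsilon$ is needed only for Theorem 3.3.

The azimuthal parts of (2.1) and of its curl are
$$\partial_tV+\bar b\cdot\nabla V+(-\Delta)^sV=-\frac{\bar b^r}{r}V+f^\theta e_\theta,\tag{2.2}$$
$$\partial_tW+\bar b\cdot\nabla W+(-\Delta)^sW=\frac{\bar b^r}{r}W+\frac{\partial_z|V|^2}{r}e_\theta+(\operatorname{curl}f)^\theta e_\theta .\tag{2.3}$$
Testing (2.1) with $\bar u$ gives
$$\tfrac12\tfrac{d}{dt}\langle u,\bar u\rangle+\langle(-\Delta)^su,\bar u\rangle=\langle f,\bar u\rangle,\qquad \langle u,\bar u\rangle=\langle b,Jb\rangle+\|V\|_2^2 .\tag{2.4}$$

**Proposition 2.2.** *A classical solution of (2.1) satisfies, on $[0,T)$,*
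$$\|\bar b\|_2+\|V\|_2+\|b\|_{H^{-3}}+\|\Gamma\|_\infty\le M,\tag{2.5}$$
*where $M$ depends only on $T$, $f$ and upper bounds for $\|u_0\|_2$ and $\|ru_0^\theta\|_\infty$.*

**Lemma 2.3.** *Assume (2.5). Let $B\subset B'$ be concentric balls whose radii are at most one and differ by $\delta$. Then*
$$\|\bar b\|_{H^k(B)}\lesssim1+\|b\|_{H^k(B')},\qquad \|b\|_{H^{k+1}(B)}\lesssim1+\|W\|_{H^k(B')},\tag{2.6}$$
$$\sup_B\,(|b|+|\bar b|+|\nabla\bar b|)\lesssim1+\sup_{B'}|\nabla b|,\tag{2.7}$$
$$\sup_B|\nabla b|\lesssim1+\sup_{B'}|W|\,\log\Big(2+\sup_{B'}|\nabla W|\Big).\tag{2.8}$$
*In (2.7) and (2.8), $B$ may be a single point.*

The proofs are in Appendices A and B.

### 2.3 Localizing the fractional Laplacian

Let $\zeta$ be a radial cutoff function supported in $B_1$, with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Split the kernel $C_s|y|^{-3-2s}$ of $(-\Delta)^s$ as $\nu+\tilde\nu$, where $\nu(y)=C_s|y|^{-3-2s}\zeta(y/\delta)$. Then $(-\Delta)^s=L+S$ with
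$$Lg(x)=\mathrm{P.V.}\!\int(g(x)-g(x-y))\nu(y)\,dy,\qquad Sg=\|\tilde\nu\|_1\,g-\tilde\nu*g .$$
We have $\int|y|^2\nu\le C$ and, for every $k$,
$$\|\tilde\nu\|_1+\|\tilde\nu\|_{H^k}+\big\||y|\tilde\nu\big\|_2\lesssim1.\tag{2.9}$$
Define
$$\mathcal D(g,h)(x)=\int(g(x)-g(x-y))(h(x)-h(x-y))\nu(y)\,dy,$$
$$\mathcal D(g)=\mathcal D(g,g),\qquad\mathcal E(g)=\tfrac12\int\mathcal D(g),$$
$$\mathcal Mh(x)=|h(x)|+\int|h(x)-h(x-y)|\,|y|\,\nu(y)\,dy .$$
Cutoff errors will be handled with the nonlocal Leibniz rule (compare [14, Section 6]),
$$L(gh)=gLh+hLg-\mathcal D(g,h).\tag{2.10}$$
We write $[L,\phi]g=L(\phi g)-\phi Lg$, with dot products when $\phi$ and $g$ are vector fields.

**Lemma 2.4.**

*(i) We have $\|g\|_{\dot H^s}^2\le\mathcal E(g)+C\delta^{-2s}\|g\|_2^2$. For $|y|\le1$, we have $\|g(\cdot+y)-g\|_2^2\lesssim|y|^{2s}\mathcal E(g)$.*

*(ii) For smooth functions for which the integrals converge,*
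$$\Big|\int h\,[L,\phi]g\Big|\le C\int|g(x)|\sup_{B_\delta(x)}\big(|\nabla\phi|+|\nabla^2\phi|\big)\,\mathcal Mh(x)\,dx .$$

*(iii) We have $\|\mathcal Mh\|_2\le\|h\|_2+C\mathcal E(h)^{1/2}$. If $p$ is a probability density, then*
$$\|\mathcal Mp\|_1\le1+C\mathcal E(\sqrt p)^{1/2},\qquad\|\mathcal M(pg)\|_1\le\|g\|_\infty\|\mathcal Mp\|_1+C\Big(\int p\,\mathcal D(g)\Big)^{1/2}.$$

*Proof.* The symbol $\int(1-\cos(\xi\cdot y))\nu(y)\,dy$ of $L$ is at least $|\xi|^{2s}-2\|\tilde\nu\|_1$. Restricting the integral to $|y|\le\min(\delta/2,|\xi|^{-1})$ shows that it is also at least $c\delta^2\min(|\xi|^{2s},|\xi|^2)$. Now (i) follows from Plancherel's identity.

By (2.10) and the symmetry of $L$, the integral in (ii) equals $\int g\,(\mathcal D(\phi,h)-hL\phi)$. Taylor's formula gives the bound.

Part (iii) follows from the Cauchy–Schwarz inequality. For $p$, factor the increment as a difference of squares. For $pg$, use
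$$p(x)g(x)-p(x')g(x')=p(x)(g(x)-g(x'))+g(x')(p(x)-p(x')).\qquad\square$$

We also recall a standard iteration lemma [11, Lemma 6.1].

**Lemma 2.5.** *Let $E\ge0$ be bounded on $[\alpha,\beta]$. If*
$$E(x)\le\tfrac12E(y)+K(y-x)^{-n}+K'\qquad\text{for all }\alpha\le x<y\le\beta,$$
*then $E(\alpha)\le C_n\big(K(\beta-\alpha)^{-n}+K'\big)$.*

## 3 Main results

### 3.1 Regularity inside a region off the axis

**Theorem 3.1.** *Let $1/4<s<1$ and let $u$ be a classical solution of (1.1) on $[0,T)$. Let $U\subset\{r>\rho\}$ be an axisymmetric open set such that $r$ is bounded on $\partial U$. Suppose that, for some $d>0$, we have $b\in L^\ell(0,T;L^q(U\setminus U_d))$, where*
$$1<\ell\le\infty,\qquad2\le q\le\infty,\qquad\kappa:=1-\frac1\ell-\frac1{sq}>0.\tag{3.1}$$
*Then all spatial derivatives of $u$ are bounded on $[0,T)\times U_d$.*

**Remark.**

(i) The term $1/(sq)$ is $2/(2sq)$. The numerator is two, rather than three, because of the symmetry.

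(ii) The hypothesis holds if $\|u(t)\|_\infty\le C(T-t)^{-\beta}$ for some $\beta<1$. For such solutions, $\operatorname{Sing}(u)$ lies on the axis in the whole range $s>1/4$.

**Proof strategy.** Let $A$ be a weighted supremum of $|\nabla b|+|\nabla V|^{1/2}$ on a region. We bound the same quantity by $A^{1-c}$ on a slightly smaller region.

- Each further derivative of $u$ costs a factor $A^{1/(2s)}$ (Lemma 4.2).
- The adjoint solution $p$ decays as in two dimensions, and its total entropy production is $O(\log A)$ (Lemma 4.3).
- The dissipation of $\Gamma$, weighted by $p$, is also $O(\log A)$. Together these bounds absorb $2s$ derivatives of the source $\partial_z\Gamma^2$ (Lemmas 4.4 and 4.5).

### 3.2 The location of singularities

**Theorem 3.2.** *Let $u$ be a classical solution of (1.1) on $[0,T)$.*

*(I) Let $1/2<s<1$. For every $\rho>0$, all spatial derivatives of $u$ are bounded on $[0,T)\times\{r>\rho\}$. In particular, $\operatorname{Sing}(u)$ is contained in the axis.*

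*(II) Let $1/4<s<1$.*

- *(II.A) If $\int_0^T\|\operatorname{curl}u(t)\|_{L^\infty(\{r<\rho\})}\,dt<\infty$ for some $\rho>0$, then $u$ extends beyond $T$ as a classical solution.*
- *(II.B) Every bounded connected component of $\operatorname{Sing}(u)$ meets the axis.*

**Remark.** We do not know whether (I) holds without further assumptions when $1/4<s\le1/2$. We make no claim for $s\le1/4$. Blow-up on the axis is not excluded.

### 3.3 A further result

**Theorem 3.3.** *Let $1/2<s<1$, and let $u_0\in L^2$ and $f$ be as in Section 2.1. Then (1.1) has a global axisymmetric Leray–Hopf solution all of whose spatial derivatives are bounded on compact subsets of $(0,\infty)\times\{r>0\}$.*

**Remark.** This is an existence statement. We do not assert that every Leray–Hopf solution has this property.

## 4 Proof of Theorem 3.1

The theorem will follow from an estimate which is uniform in $\varepsilon$. The parameter $R$ serves only to treat large $r$.

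**Proposition 4.1.** *Let $u$ be a classical solution of (2.1) on $[0,T)$, and let $U\subset\{r>\rho\}$ be open and axisymmetric. Let $T'<T$, $0<d\le1$ and $R\ge4$, and let $\ell,q$ satisfy (3.1). Suppose that*
$$\|\bar b\|_{L^\ell(0,T';L^q(U\setminus U_d))}\le N\tag{4.1}$$
*and*
$$|\bar b|\le r\quad\text{on }[0,T']\times(U\cap\{r\ge R\}).\tag{4.2}$$
*Then $|\nabla b|+|\nabla V|^{1/2}\le CR^{3/2}$ on $(d,T']\times U_d$.*

### 4.1 Higher derivatives

**Lemma 4.2.** *Let $u$ be a classical solution of (2.1), and let $\Lambda\ge1$. Suppose that $|\nabla b|+|\nabla V|^{1/2}\le\Lambda$ on a cylinder $(t_0-\delta,t_0]\times B_\delta(x_0)\subset[0,T)\times\{r>\rho\}$. Then, for every $j\ge0$,*
$$|\nabla^ju(t_0,x_0)|\lesssim\Lambda^{j/(2s)+11}.$$

*Proof.* All balls are centered at $x_0$. By (2.5) and (2.7), on $B_{\delta/2}$ we have
$$|\bar b|+|\nabla\bar b|+|W|\lesssim\Lambda,\qquad|V|\le C,\qquad|\nabla V|\le\Lambda^2.\tag{4.3}$$
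Put $k=j+1$ and
$$E(\varrho)=1+\sup_{t_0-\varrho\le t\le t_0}\big(\|b\|_{H^{k+1}(B_\varrho)}+\Lambda^{-1}\|V\|_{H^{k+1}(B_\varrho)}\big).$$
Fix $\delta/4\le\varrho<\varrho'\le\delta/2$, and let $E'=E(\varrho')$ and $\delta'=(\varrho'-\varrho)/10$. Until the last paragraph of this proof, $L,S,\mathcal E$ and $\lesssim$ refer to the length $\delta'$.

Choose a cutoff $\psi(t,x)$ which equals one on $[t_0-\varrho,t_0]\times B_{\varrho+\delta'}$ and is supported in $\{t>t_0-\varrho'\}\times B_{\varrho+2\delta'}$. Set
$$X^2=\sum_{|\beta|\le k}\|\partial^\beta(\psi W)\|_2^2+\Lambda^{-2}\sum_{|\beta|\le k+1}\|\partial^\beta(\psi V)\|_2^2 ,$$
so that $X\lesssim E'$. Let $Y^2$ be the same expression with $\|\cdot\|_2^2$ replaced by $\mathcal E(\cdot)$. For $g=V$ or $g=W$,
$$(\partial_t+\bar b\cdot\nabla+L)(\psi g)=[L,\psi]g+(\partial_t\psi+\bar b\cdot\nabla\psi)g-\psi Sg+\psi F_g,\tag{4.4}$$
where $F_g$ is the right side of (2.2) or (2.3).

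We apply $\partial^\beta$ and test with $\partial^\beta(\psi g)$. Products are estimated, after inserting a slightly larger cutoff, by the Gagliardo–Nirenberg–Moser inequality (see [16, Chapter 3])
$$\|\nabla^ig_1\nabla^{i'}g_2\|_2\le C\big(\|g_1\|_\infty\|g_2\|_{H^n}+\|g_2\|_\infty\|g_1\|_{H^n}\big),\qquad i+i'\le n .$$
With (4.3), (2.6) and (2.9), this gives the following bounds.

- The leading transport terms vanish because $\operatorname{div}\bar b=0$. The others have the form $\nabla^i(\nabla\bar b)\nabla^{i'}(\psi W)$ or $\nabla^i(\nabla\bar b)\nabla^{i'}\nabla(\psi V)$ with $i+i'\le k$. Their $L^2$ norms are $\lesssim\Lambda E'$ and $\lesssim\Lambda^2E'$, respectively.
- For $g=W$, the last three terms of (4.4) have $H^k$ norm $\lesssim\Lambda E'$. This includes the source $r^{-1}\partial_z|V|^2$, since $V$ is bounded. For $g=V$, they have $H^{k+1}$ norm $\lesssim\Lambda^2E'$.
- The term $\partial^\beta[L,\psi]g$ is a linear combination of the terms $[L,\partial^{\beta'}\psi]\partial^{\beta-\beta'}g$. By Lemma 2.4 (ii) and (iii), their total contribution to $\frac d{dt}X^2$ is $\lesssim E'(X+Y)$.

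After absorbing $Y$, we obtain $\frac d{dt}X^2+Y^2\lesssim\Lambda E'^2$.

Next we split frequencies at $\lambda\ge1$. For high frequencies we use Lemma 2.4 (i), and for low frequencies we use $\|\psi W\|_{H^{-4}}+\|\psi V\|_2\lesssim1$. This gives
$$\lambda^{2s}X^2-Y^2\lesssim E'^2+\lambda^{2s+2k+8}.$$
Since $X$ vanishes at time $t_0-\varrho'$, Gronwall's inequality and (2.6) yield
$$E(\varrho)\le K\big(\Lambda^{1/2}\lambda^{-s}E'+\lambda^{k+4}\big),\qquad K=C\delta'^{-C}\ge1 .$$

Choosing $\lambda^s=2K\Lambda^{1/2}$, we get
$$E(\varrho)\le\tfrac12E(\varrho')+C(\varrho'-\varrho)^{-C}\Lambda^{(k+4)/(2s)}.$$
By Lemma 2.5, $E(\delta/4)\lesssim\Lambda^{(j+5)/(2s)}$. The Sobolev embedding gives $|\nabla^ju(t_0,x_0)|\lesssim\Lambda E(\delta/4)$, and the claim follows because $5/(2s)<10$. $\square$

### 4.2 The localized equations

We begin the proof of Proposition 4.1. Fix a smooth nondecreasing function $m_1$ which equals $r$ on $[0,1]$ and is constant on $[2,\infty)$. Let $m(r)=Rm_1(r/R)$, which is comparable to $\min(r,R)$. For $0\le\sigma\le d$, define
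$$Q_\sigma=(\sigma,T']\times U_\sigma,\qquad A(\sigma)=R^{1/2}+\sup_{Q_\sigma}\frac{|\nabla b|+|\nabla V|^{1/2}}{m}.$$
This function is bounded because $T'<T$. Fix $\sigma$ and $\delta$ with $\sigma+5\delta\le d$, and write $A=A(\sigma)\ge2$. Our goal is
$$\sup_{Q_{\sigma+5\delta}}\frac{|\nabla b|+|\nabla V|^{1/2}}m\lesssim A^{1-c}.\tag{4.5}$$

The values of $m$ on a ball of radius $\delta$ in $\{r>\rho\}$ are comparable, and $m\le CR\le CA^2$. Hence Lemma 4.2 and (2.7) give
$$|\nabla^ju|\lesssim(mA)^{j/(2s)+11},\qquad|\bar b|\lesssim mA\lesssim A^3\qquad\text{on }Q_{\sigma+\delta}.\tag{4.6}$$
Since $s>1/4$, we can fix $\gamma$ and then an integer $n$ such that
$$\frac1{2s}<\gamma<2,\qquad\gamma n\ge\frac{n+1}{2s}+24.\tag{4.7}$$

The part of (4.5) concerning $V$ follows by interpolation. Indeed,
$$|\nabla V(x)|\le C\Big(h^{-1}\sup_{B_h(x)}|V|+h^n\sup_{B_h(x)}|\nabla^{n+1}V|\Big),$$
and the choice $h=\delta(1+m(x)A)^{-\gamma}$ gives
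$$|\nabla V|^{1/2}\lesssim(mA)^{\gamma/2}\lesssim mA^{\gamma/2}\qquad\text{on }Q_{\sigma+2\delta}.\tag{4.8}$$

To treat $b$, we localize at times $t>\sigma+3\delta$. Choose axisymmetric cutoffs $\chi_0,\chi$ whose derivatives of each order are $\lesssim1$, such that
$$\operatorname{supp}\chi_0\subset U_{\sigma+2\delta},\quad\chi_0=1\text{ on }U_{\sigma+3\delta},\qquad\operatorname{supp}\chi\subset U_{\sigma+3\delta},\quad\chi=1\text{ on }U_{\sigma+4\delta}.$$
Let $\Psi=\operatorname{curl}(-\Delta)^{-1}\bar b$ and $a=\operatorname{curl}(\chi_0\Psi)$. The field $a$ is axisymmetric and divergence-free. It equals $\bar b$ on $\operatorname{supp}\chi$ and vanishes for $r\le\rho$. Moreover,
$$|\Psi(x)|\le C\int|x-y|^{-2}|\bar b(y)|\,dy\lesssim1+\sup_{B_\delta(x)}|\bar b|,$$
so (4.6) implies $\|a\|_\infty\lesssim A^3$.

Define
$$G=\chi\Gamma=\phi_1\cdot V,\qquad Z=\frac{\chi^2\omega}m=\phi_2\cdot W,\qquad\phi_1=\chi re_\theta,\quad\phi_2=\frac{\chi^2}me_\theta .$$
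Then $|G|\le M$ and $|Z|\le CA$. By (2.2) and (2.3),
$$(\partial_t+a\cdot\nabla+L)G=[L,\phi_1]V+F_1,\tag{4.9}$$
$$(\partial_t+a\cdot\nabla+L)Z=\frac{\partial_z(G^2)}{mr^3}+[L,\phi_2]W+F_2,\tag{4.10}$$
where
$$F_1=\Gamma\,\bar b\cdot\nabla\chi+\phi_1\cdot(f-SV),$$
$$F_2=\frac\omega m\,\bar b\cdot\nabla(\chi^2)+\bar b^r\Big(\frac1r-\frac{m'}m\Big)Z-\frac{\Gamma^2\partial_z(\chi^2)}{mr^3}+\phi_2\cdot(\operatorname{curl}f-SW).$$

We claim that
$$|F_1|+A^{-1}|F_2|\lesssim1+|\bar b|\,\mathbf 1_{U\setminus U_d}.\tag{4.11}$$
First, $\nabla\chi$ vanishes outside $U\setminus U_d$. Second, $1/r-m'/m$ vanishes for $r\le R$ and is $O(1/r)$ elsewhere, so (4.2) controls the term containing it. Finally, (2.5) and (2.9) give $|\tilde\nu*W|\lesssim1$ and
$$r(x)\,|\tilde\nu*V(x)|\le\int\tilde\nu(x-y)\big(|\Gamma(y)|+|x-y||V(y)|\big)\,dy\lesssim1 .$$
This proves (4.11).

The first two derivatives of $\phi_1$ are $\lesssim r$, and those of $\phi_2$ are $\lesssim1/m$. Therefore Lemma 2.4 (ii) gives, for Schwartz functions $h$,
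$$\Big|\int h\,[L,\phi_1]V\Big|+A^{-1}\Big|\int h\,[L,\phi_2]W\Big|\lesssim\|\mathcal Mh\|_1.\tag{4.12}$$

### 4.3 The adjoint equation

The symmetry enters the adjoint problem through one inequality. A ball of radius $h$ contains at most a fraction $Ch/r$ of a circle of radius $r$. Averaging over rotations, we find that every axisymmetric measure $\mu\ge0$ satisfies
$$\|\mu*\varphi_h\|_\infty\le Ch^{-2}\int r^{-1}\,d\mu.\tag{4.13}$$

Fix $(t_*,x_*)\in Q_{\sigma+4\delta}$. Let $\mu_*$ be normalized arclength on the circle obtained by rotating $x_*$, and let $r_*$ be its radius. Put
$$\eta=\delta A^{-45},\qquad\tau=\delta A^{-s/11},\qquad I=[t_*-\tau,t_*].$$
Let $p$ solve the backward problem
$$-\partial_tp-a\cdot\nabla p+Lp=0\quad\text{on }I,\qquad p(t_*)=\mu_**\varphi_\eta .$$
All spatial derivatives of $a$ are bounded and $L$ has finite range. Standard linear theory and the maximum principle therefore show that $p(t)$ is an axisymmetric probability density in the Schwartz class. For smooth $g$ which, together with its derivatives, grows at most polynomially,
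$$\frac d{dt}\int pg=\int p\,(\partial_t+a\cdot\nabla+L)g.\tag{4.14}$$

By (4.6), $|\nabla Z|\lesssim A^{45}$. Since $Z$ is axisymmetric, it follows that
$$\Big|Z(t_*,x_*)-\int p(t_*)Z(t_*)\Big|\lesssim1.\tag{4.15}$$

**Lemma 4.3.** *We have*
$$\int_I\mathcal E(\sqrt p)\,dt\lesssim\log A,\qquad\int_I\int p\,\big(1+|\bar b|\mathbf 1_{U\setminus U_d}\big)\,dx\,dt\lesssim\tau^\kappa .$$

*Proof. Entropy.* For $\beta>0$, let $\Phi_\beta(p)=(p+\beta)\log(p+\beta)-\beta\log\beta$. Since $\operatorname{div}a=0$ and $(x-y)(\log x-\log y)\ge4(\sqrt x-\sqrt y)^2$,
$$\frac d{dt}\int\Phi_\beta(p)=\frac12\int\mathcal D\big(p,\log(p+\beta)\big)\ge4\,\mathcal E\big(\sqrt{p+\beta}\big).$$
Integrate in time, use $\Phi_\beta(p)\ge p\log p$, and let $\beta\to0$. Fatou's lemma gives
$$4\int_I\mathcal E(\sqrt p)\,dt\le\log\|p(t_*)\|_\infty-\int p\log p\,\Big|_{t=t_*-\tau}.$$
By (4.13), $\|p(t_*)\|_\infty\le C\eta^{-2}/r_*$.

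For the last term, let $g$ be the distance to the circle, mollified at scale one. Its first two derivatives are bounded, so (4.14) gives
$$\int pg\le Y:=C(1+\|a\|_\infty)\qquad\text{on }I.$$
Relative entropy is nonnegative, and hence
$$-\int p\log p\le1+\log\int e^{-g/Y}\le\log(Cr_*Y^3).$$
The factors $r_*$ cancel. Since $\eta^{-2}Y^3\lesssim A^{99}$, the first bound follows.

*Decay.* Write $t'=t_*-t$. Apply (4.14) to a function of $r$ which equals one for $r\le\rho/2$ and zero for $r\ge\rho$. Its transport term vanishes, so
$$\int_{r<\rho/2}p\le Ct'.$$
We use Young's inequality on this part of $p$ and (4.13) on the rest. For $h\le1$, this gives
$$\|p*\varphi_h\|_2^2\le C\big(h^{-2}+t'^2h^{-3}\big).$$
By Lemma 2.4 (i), $\|p-p*\varphi_h\|_2^2\le Kh^{2s}\mathcal E(p)$ with $1\le K\lesssim1$.

The function $y(t')=\|p\|_2^2$ satisfies $dy/dt'=-2\mathcal E(p)$. Choosing $Kh^{2s}=t'/5$, we obtain
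$$t'\frac{dy}{dt'}+5y\lesssim t'^{-1/s}+t'^{\,2-3/(2s)}\lesssim t'^{-1/s},$$
where we used $s>1/4$. Multiplying by $t'^4$ and integrating gives $y\lesssim t'^{-1/s}$.

Interpolation with $\|p\|_1=1$ yields $\|p\|_{q'}\lesssim t'^{-1/(sq)}$ for the exponent $q'$ dual to $q$. The second bound now follows from (4.1), (3.1) and Hölder's inequality. $\square$

### 4.4 Controlling the source term

Set $\Xi(t)=1+\mathcal E(\sqrt p)+\int p\,\mathcal D(G)$.

**Lemma 4.4.** *We have $\int_I\Xi\,dt\lesssim\log A$.*

*Proof.* By (4.9) and (2.10),
$$(\partial_t+a\cdot\nabla+L)G^2=-\mathcal D(G)+2G\,[L,\phi_1]V+2GF_1 .$$
Insert this in (4.14) and integrate over $I$. The boundary terms are bounded by $M^2$. The term with $F_1$ is $\lesssim1$ by (4.11) and Lemma 4.3. For the commutator, use (4.12) with $h=pG$ and then Lemma 2.4 (iii). Since $\tau\le1$, the finite number $D=\int_I\int p\,\mathcal D(G)$ satisfies
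$$D\lesssim1+(\log A)^{1/2}+D^{1/2}.$$
Hence $D\lesssim\log A$, and the claim follows from Lemma 4.3. $\square$

**Lemma 4.5.** *At every time in $I$,*
$$\Big|\int p\,\frac{\partial_z(G^2)}{mr^3}\Big|\lesssim A^{\gamma/2}\,\Xi .$$

*Proof.* Let $D_hg(x)=g(x+he_z)-g(x)$. We first show that, for $|h|,|h'|\le1$,
$$\int|D_hp|\,|D_{h'}(G^2)|\lesssim(|h|+|h'|)^{2s}\,\Xi.\tag{4.16}$$
We have the pointwise bounds
$$|D_{h'}(G^2)|\le2M|D_{h'}G|\le4M^2,\qquad|D_hp|\le2\sqrt p\,|D_h\sqrt p|+|D_h\sqrt p|^2,$$
$$\sqrt p\,|D_{h'}G|\le|D_{h'}(\sqrt p\,G)|+M|D_{h'}\sqrt p| .$$
Moreover,
$$\mathcal E(\sqrt p\,G)\le2M^2\mathcal E(\sqrt p)+\int p\,\mathcal D(G)\le C\,\Xi.$$
Thus (4.16) follows from the Cauchy–Schwarz inequality and Lemma 2.4 (i).

Now consider the shell $\Sigma_j=\{2^j\rho\le r<2^{j+1}\rho\}$, $j\ge0$. On it $m\le C2^j$, so (4.6) and the Leibniz rule give
$$|\partial_z^{n+1}(G^2)|\lesssim(2^jA)^{(n+1)/(2s)+24}.$$
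Let $h$ be the largest power of two not exceeding $n^{-1}(2^jA)^{-\gamma}$. The difference formula
$$\partial_z\approx\frac1h\sum_{i=1}^n\frac{(-1)^{i-1}}iD_h^i$$
is exact on polynomials of degree at most $n$. By Taylor's formula and (4.7), its error for $G^2$ is $\lesssim1$ on $\Sigma_j$.

We rewrite the term $i=1$ by telescoping the identity $D_{2h'}=2D_{h'}+D_{h'}^2$. This gives, on $\Sigma_j$,
$$\partial_z(G^2)=D_1(G^2)-\sum_{\substack{h\le h'\le1/2\\h'\text{ dyadic}}}\frac{D_{h'}^2(G^2)}{2h'}+\frac1h\sum_{i=2}^n\frac{(-1)^{i-1}}iD_h^i(G^2)+e,\qquad|e|\lesssim1 .$$

Multiply by $p\,\mathbf 1_{\Sigma_j}/(mr^3)$ and integrate. The weight $\mathbf 1_{\Sigma_j}/(mr^3)$ is independent of $z$ and is at most $C2^{-3j}$. In each term of the two sums, we may therefore move one difference onto $p$. The operator $D_h^{i-1}$ is a linear combination of $D_h,\dots,D_{(i-1)h}$, so (4.16) applies to every such term. Since $2s-1>-1/2$,
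$$\Big|\int_{\Sigma_j}p\,\frac{\partial_z(G^2)}{mr^3}\Big|\lesssim2^{-3j}\,\Xi\sum_{\substack{h\le h'\le1\\h'\text{ dyadic}}}h'^{\,2s-1}\lesssim2^{-3j}h^{-1/2}\,\Xi\lesssim2^{-2j}A^{\gamma/2}\,\Xi .$$
Summing over $j$ proves the lemma. $\square$

### 4.5 Conclusion

*Proof of Proposition 4.1.* By Lemma 4.3, there is a time $t_1\in I$ with $\mathcal E(\sqrt{p(t_1)})\lesssim\tau^{-1}\log A$. At this time, for $h\le1$,
$$\|p-p*\varphi_h\|_1\le2\sup_{|y|\le h}\|\sqrt p(\cdot+y)-\sqrt p\|_2\lesssim h^s(\tau^{-1}\log A)^{1/2}.$$
Also, $\|W\|_{H^{-4}}\le C$ implies $\|Z*\varphi_h\|_\infty\lesssim h^{-11/2}$. Taking $h=A^{-1/11}$ and recalling that $|Z|\le CA$, we find
$$\Big|\int p(t_1)Z(t_1)\Big|\lesssim A^{1-s/22}(\log A)^{1/2}+A^{1/2}.$$

Now integrate (4.14) with $g=Z$ from $t_1$ to $t_*$. The three terms on the right of (4.10) contribute as follows.

- The source contributes $\lesssim A^{\gamma/2}\log A$, by Lemmas 4.4 and 4.5.
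- The commutator contributes $\lesssim A(\tau\log A)^{1/2}$, by (4.12), Lemma 2.4 (iii) and Lemma 4.3.
- The term $F_2$ contributes $\lesssim A\tau^\kappa$, by (4.11) and Lemma 4.3.

Since $\gamma<2$ and $\tau\le A^{-s/11}$, all these quantities are $\lesssim A^{1-2c}$ for some $c>0$. Together with (4.15), this gives
$$|W|\lesssim mA^{1-2c}\qquad\text{on }Q_{\sigma+4\delta}.$$
By (2.8) and (4.6), $|\nabla b|\lesssim mA^{1-2c}\log A$ on $Q_{\sigma+5\delta}$. With (4.8), this proves (4.5).

Young's inequality turns (4.5) into
$$A(\sigma')\le\tfrac12A(\sigma)+R^{1/2}+C(\sigma'-\sigma)^{-C},\qquad0\le\sigma<\sigma'\le d .$$
Lemma 2.5, applied to $x\mapsto A(d-x)$, gives $A(d)\le CR^{1/2}$. The proposition follows because $m\le CR$. $\square$

*Proof of Theorem 3.1.* Here $\varepsilon=0$, so $\bar b=b$. Let $d'=\min(1,d,T)/4$. We allow constants to depend on $u$ on the compact time interval $[0,2d']$.

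Since $r$ is bounded on $\partial U$, there is $R_0\ge4$ with $U\cap\{r\ge R_0\}\subset U_2$. Given $T'<T$, let $R$ be the smallest of the numbers $R_0,2R_0,4R_0,\dots$ for which (4.2) holds. It exists because $b$ is bounded up to time $T'$. We claim that $R$ is bounded independently of $T'$.

If $R>R_0$, minimality gives $t\le T'$ and $x\in U_2$ with $|b(t,x)|>R/2$. If $t\le d'$, this bounds $R$. Otherwise, Proposition 4.1 with $d'$ in place of $d$ gives $|\nabla b(t)|\le CR^{3/2}$ on $B_1(x)$. Comparing $b$ with $b*\varphi_h$ for $h=R^{-3/5}$, we get
$$R/2<|b(t,x)|\le C\big(hR^{3/2}+h^{-3/2}\|b\|_2\big)\le CR^{9/10}.$$
This proves the claim.

Consequently, $|\nabla b|+|\nabla V|^{1/2}$ is bounded on $(d',T)\times U_{d'}$. Lemma 4.2 then bounds all spatial derivatives on $(2d',T)\times U_{2d'}$. Since $U_d\subset U_{2d'}$, the theorem follows. $\square$

## 5 Proof of Theorem 3.2

*Proof of statement (I).* For $s>1/2$, the pair $(\ell,q)=(\infty,2)$ satisfies (3.1), and $b\in L^\infty(0,T;L^2)$ by (2.5). Apply Theorem 3.1 with $U=\{r>\rho/2\}$ and $d=\rho/2$. $\square$

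*Proof of statement (II.A).* We may assume $\rho\le1$. Let $\Omega(t)=\|\operatorname{curl}u(t)\|_{L^\infty(\{r<\rho\})}$. Formula (B.1), applied to $u$ at a length $h\le\rho/4$, gives
$$|u|\le C\big(h\,\Omega+h^{-3/2}\|u\|_2\big)\qquad\text{on }\{r\le\rho/2\}.$$
Choosing $h=\frac\rho4(1+\Omega)^{-2/5}$ shows that $u\in L^{5/3}(0,T;L^\infty(\{r\le\rho/2\}))$.

Theorem 3.1, with $U=\{r>\rho/4\}$ and $d=\rho/4$, now bounds $\operatorname{curl}u$ on $[0,T)\times\{r>\rho/2\}$. Hence
$$\int_0^T\|\operatorname{curl}u\|_{L^\infty(\mathbb R^3)}\,dt<\infty.$$
By the Beale–Kato–Majda criterion [3], this implies that $u$ extends beyond $T$. The proof of that criterion applies to (1.1), because the force is smooth and $(-\Delta)^s$ contributes a nonnegative term to each $H^k$ energy identity. $\square$

*Proof of statement (II.B).* Suppose that a bounded, hence compact, component misses the axis. We use the Šura-Bura theorem: a compact component of a locally compact Hausdorff space has a neighborhood basis of compact open sets. It yields a nonempty compact set $K\subset\operatorname{Sing}(u)$, disjoint from the axis, such that $\operatorname{Sing}(u)\setminus K$ is closed. The set $K$ is axisymmetric because circles are connected.

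Choose $d>0$ such that $K$ has distance more than $3d$ from the axis and from $\operatorname{Sing}(u)\setminus K$. Let $U=\{x:\operatorname{dist}(x,K)<2d\}$, so that $K\subset U_d$. The compact set $\overline U\setminus U_d$ consists of regular points, so $u$ is bounded on it up to time $T$. By Theorem 3.1 with $\ell=q=\infty$, every point of $K$ is regular. This is a contradiction. $\square$

## 6 Proof of Theorem 3.3

### 6.1 Solving the filtered equation

Let $0<\varepsilon\le1$ and take the initial velocity $e^{\varepsilon\Delta}u_0$. The heat flow increases neither $\|u_0\|_2$ nor $\|ru_0^\theta\|_\infty$; see Appendix A.

With the Leray projection $\mathbb P$, equation (2.1) takes the form
$$\partial_tV+\bar b\cdot\nabla V+V\cdot\nabla\bar b+(-\Delta)^sV=f^\theta e_\theta,$$
$$\partial_tb+\mathbb P\Big(\bar b\cdot\nabla b+\sum_ib_i\nabla\bar b_i+V\cdot\nabla V\Big)+(-\Delta)^sb=\mathbb P(f-f^\theta e_\theta).$$
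Since $J$ gains six derivatives, the usual energy method gives a unique local solution $(b,V)\in H^k\times H^{k+1}$ for $k\ge3$. By uniqueness and the rotation and reflection symmetries, the solution is axisymmetric, $b$ is meridional, and $V$ is azimuthal.

For fixed $\varepsilon$, (2.4) bounds $\bar b$ in $H^3$ on finite time intervals. Suppose that $\bar b$ is bounded in $H^k$ for some $k\ge3$. Linear energy estimates then bound $V$ in $H^{k-1}$, and next $b$ in $H^{k-2}$. Hence $\bar b$ is bounded in $H^{k+4}$. By induction, we obtain a global classical solution $u^\varepsilon$.

### 6.2 Conclusion

Fix $T<\infty$. By (2.4), the fields $\bar u^\varepsilon$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^s)$. Also,
$$u^\varepsilon-\bar u^\varepsilon=(J^{-1}-1)\bar b\to0\qquad\text{in }L^\infty(0,T;H^{-6}).$$

Let $\phi\in C_0^\infty$ be divergence-free. Tested against $\phi$, the nonlinear term of (2.1) differs from $(\operatorname{curl}\bar u^\varepsilon)\times\bar u^\varepsilon$ by a linear combination of
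$$\varepsilon^j\int(\operatorname{curl}\Delta^j\bar b\times\bar b)\cdot\phi=\varepsilon^j\int\Delta^j\bar b\cdot(\phi\cdot\nabla\bar b-\bar b\cdot\nabla\phi),\qquad j=1,2,3 .$$
Integrate by parts $j$ times. The term with $2j+1$ derivatives on the two factors $\bar b$ vanishes because $\operatorname{div}\phi=0$. So each expression is at most $C_\phi\varepsilon^j\|\bar b\|_{H^j}^2$ in absolute value. The inequality $x^j\le x^s(1+x)^3$ with $x=\varepsilon(1+|\xi|^2)$, together with (2.4), gives
$$\varepsilon^j\int_0^T\|\bar b\|_{H^j}^2\,dt\le C\varepsilon^s\int_0^T\langle(1-\Delta)^sb,\bar b\rangle\,dt\le C\varepsilon^s .$$

Thus $\langle\bar u^\varepsilon(t),\phi\rangle$ satisfies the time-integrated weak form of (1.1), up to an error which tends to zero uniformly on $[0,T]$. In particular, it is within $o(1)$ of a uniformly Lipschitz function of $t$.

By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence of $\bar u^\varepsilon$ converges weakly in $L^2$, locally uniformly in time, to an axisymmetric field $u$. The $L^2H^s$ bound upgrades this to strong convergence in $L^2_{\rm loc}$. Hence $u$ solves (1.1) with initial velocity $u_0$. The energy inequality follows from (2.4), $J^2\le J\le1$ and weak lower semicontinuity.

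Finally, apply Proposition 4.1 to $u^\varepsilon$ with $U=\{\rho<r<R\}$ and $(\ell,q)=(\infty,2)$. Condition (4.1) follows from (2.5), and (4.2) is vacuous. With Lemma 4.2, this bounds every spatial derivative of $u^\varepsilon$ on $(2d,T)\times U_{2d}$, uniformly in $\varepsilon$. These bounds pass to the distributional limit $u$. Since $\rho,R,d,T$ are arbitrary, Theorem 3.3 follows. $\square$

## Appendix A. Proof of Proposition 2.2

The first three bounds follow from (2.4), because both $\|\bar b\|_2^2$ and $\|b\|_{H^{-3}}^2$ are at most $\langle b,Jb\rangle$.

The bound on $\Gamma$ is classical for $s=1$, see [5]. We extend it by subordination. For axisymmetric $g$, define $\mathcal H_\lambda g$ by
$$e^{\lambda\Delta}(ge_\theta/r)=(\mathcal H_\lambda g)\,e_\theta/r.$$
The operator $\mathcal H_\lambda$ preserves positivity, since the angular integral in its kernel has the form $\int_0^{2\pi}e^{c\cos\phi}\cos\phi\,d\phi$ with $c>0$. Moreover,
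$$\mathcal H_\lambda r^2=r^2,\qquad\mathcal H_\lambda1=1-e^{-r^2/(4\lambda)}\le1 .$$
The first identity holds because $re_\theta$ is linear, and the second is the Lamb–Oseen vortex. By (2.2) and the subordination formula, for $r>0$,
$$\partial_t\Gamma+\bar b\cdot\nabla\Gamma+c_s\int_0^\infty(\Gamma-\mathcal H_\lambda\Gamma)\,\frac{d\lambda}{\lambda^{1+s}}=rf^\theta,\qquad c_s>0 .$$

Fix $T'<T$ and $\eta>0$. Let $K=2\sup_{t\le T'}\|\bar b^r/r\|_\infty$, which is finite because $\nabla\bar b$ is bounded. Set
$$F=\Gamma-\alpha(t)-\eta e^{Kt}r^2,\qquad\alpha(t)=\|\Gamma(0)\|_\infty+t\sup_{[0,T]\times\mathbb R^3}|rf^\theta|+\eta(1+t).$$
Then $F<0$ at $t=0$ and on the axis. It is also negative wherever $|V|<2\eta$, and hence outside a fixed compact set for $t\le T'$.

Suppose that $F$ reaches zero for a first time, at some point. There,
$$\Gamma-\mathcal H_\lambda\Gamma=-\mathcal H_\lambda F+\alpha\,(1-\mathcal H_\lambda1)\ge0 .$$
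The equation then gives $0\le\partial_tF+\bar b\cdot\nabla F\le-\eta$, a contradiction. Letting $\eta\to0$ and repeating the argument for $-\Gamma$ completes the proof. $\square$

## Appendix B. Proof of Lemma 2.3

For $\varepsilon>0$, the kernel of $J$ is a probability density. Its derivatives of order $j$ are bounded by $C|y|^{-3-j}$, uniformly in $\varepsilon$. Split it with $\zeta(y/\delta)$. The inner part has mass at most one and is supported in $B_\delta$. The outer part has every $H^k$ norm $\lesssim1$, so the same is true of its convolution with $b$, by (2.5). This proves the first estimate in (2.6) and the bound on $\nabla\bar b$ in (2.7); for $\varepsilon=0$ both are trivial. The bounds on $b$ and $\bar b$ follow by comparing these fields with their mollifications at scale $\delta/2$.

Next let $N_\delta(y)=\zeta(y/\delta)/(4\pi|y|)$. Then $-\Delta N_\delta$ is the Dirac mass minus $\psi_\delta=\delta^{-3}\psi(\cdot/\delta)$, for a fixed $\psi\in C_0^\infty$. Since $-\Delta b=\operatorname{curl}W$,
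$$b=\operatorname{curl}(N_\delta*W)+\psi_\delta*b.\tag{B.1}$$
Every Sobolev norm of the last term is $\lesssim1$. Convolution with $N_\delta$ has range $\delta$ and maps $H^k$ to $H^{k+2}$ with norm $\lesssim1$. This gives the second estimate in (2.6).

Finally, $\nabla^2N_\delta$ is a multiple of the Dirac mass plus a principal value kernel of size $C|y|^{-3}$. This kernel has mean zero on spheres of radius less than $\delta/2$. Splitting it at a radius $h\le\delta/2$ gives
$$\sup_B|\nabla b|\lesssim1+h\sup_{B'}|\nabla W|+\log(1/h)\sup_{B'}|W| .$$
The choice $h=\delta/(2+\sup_{B'}|\nabla W|)$ proves (2.8). $\square$
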